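# A short proof of the Kabluchko–Seidel theorem on zeros and critical points of random polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Seidel proved that a given zero of a polynomial with i.i.d. zeros is paired with a unique nearby critical point, whose fluctuations are Gaussian of size $n^{-3/2}\sqrt{\log n}$. We give a short, self-contained proof of their full theorem. One elementary inequality gives both the pairing and the reduction to an i.i.d. sum, and the limiting variance is read off from the area of two discs. The proof needs neither continuity nor boundedness of the density. With one further short argument, the theorem for a random zero holds for every absolutely continuous law.

## 1. Statement

Let $\xi_0,\xi_1,\dots$ be i.i.d. complex random variables with law $\mu$. Put
$$f(z)=\mathbb E\,\frac1{z-\xi_1}$$
wherever the expectation converges absolutely. Fix positive numbers $r_n$ with
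$$nr_n\to\infty,\qquad \sqrt n\,r_n\to0 .$$
Critical points are counted with multiplicity. The law $\mathcal N_{\mathbb C}(0,\sigma^2)$ has independent centred Gaussian real and imaginary parts, each of variance $\sigma^2/2$. We allow $\sigma=0$.

We say that $\mu$ *has density $a\in[0,\infty)$ at $u$* if
$$\frac{\mu(D)}{\operatorname{area}(D)}\to a\quad\text{as the radius of $D$ tends to }0, \tag{D}$$
where $D$ ranges over open discs whose closure contains $u$. If $\mu$ has a Lebesgue density $p$ near $u$ that is continuous at $u$, then (D) holds with $a=p(u)$.

**Theorem 1 (a fixed zero).** *Suppose that $\mu$ has density $a$ at $u$. Then $f(u)$ exists. Assume $f(u)\ne0$, and let $P_n(z)=(z-u)\prod_{k=1}^n(z-\xi_k)$.*

*(a) With probability tending to $1$, $P_n$ has exactly one critical point in the disc $|z-u|\le r_n$.*

*(b) Let $\zeta_n$ be this point when it exists uniquely, and arbitrary otherwise. Then*
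$$f(u)^2\sqrt{\frac n{\log n}}\left(n(\zeta_n-u)+\frac1{f(u)}\right)\xrightarrow{d}\mathcal N_{\mathbb C}(0,\pi a).$$

**Theorem 2 (a random zero).** *Suppose that $\mu$ has a Lebesgue density $p$ and that $f(\xi_0)\neq0$ almost surely. Let $Q_n(z)=\prod_{k=0}^n(z-\xi_k)$.*

*(a) With probability tending to $1$, $Q_n$ has exactly one critical point in the disc $|z-\xi_0|\le r_n$.*

*(b) Let $\zeta_n$ be this point when it exists uniquely, and arbitrary otherwise. Then*
$$\frac{f(\xi_0)^2}{\sqrt{\pi p(\xi_0)}}\sqrt{\frac n{\log n}}\left(n(\zeta_n-\xi_0)+\frac1{f(\xi_0)}\right)\xrightarrow{d}\mathcal N_{\mathbb C}(0,1).$$

These statements contain both main theorems of Kabluchko and Seidel [KS]. Their Theorem 2.2 is Theorem 1 for a density that is continuous at $u$. Their Theorem 2.1 is Theorem 2 for a density that is continuous on an open set $\mathscr D$ and vanishes outside it, with $f\ne0$ almost everywhere on $\mathscr D$.

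## 2. Earlier proofs and what is new

Hanin [H] established the pairing for independent zeros by applying Rouché's theorem to the logarithmic derivative. I know of two proofs of the fluctuation theorem.

**Kabluchko and Seidel [KS]** first prove a central limit theorem for the logarithmic derivative at a moving point. This uses a limit theorem for triangular arrays, a computation of truncated covariances, and a log-Lipschitz estimate for $f$. They extend it to a functional limit theorem in a space of analytic functions, which requires a tightness argument, and they pass to zeros by Hurwitz's theorem. Part (a) has a separate proof, using the von Bahr–Esseen inequality and a truncated inverse-square estimate.

**O'Rourke and Williams [OW, Theorem 2.8]** avoid the functional limit theorem. They prove a deterministic localisation theorem [OW, Theorem 3.1] and verify its size, separation and Lipschitz hypotheses for locally bounded densities. This reduces part (b) to a heavy-tailed central limit theorem for $\sum_k(u-\xi_k)^{-1}$. They also obtain a finer localisation and joint limits for several zeros. Their uniqueness statement concerns a disc of radius $O(1/n)$, so it does not include part (a).

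I use Rouché's theorem as in [H] and [KS], and I reduce to the same sum as [OW]. Two observations shorten the proof.

1. **The largest summand controls every error.** Write $Y_k=(u-\xi_k)^{-1}$. The trivial bound $\sum|Y_k|^2\le\max|Y_k|\cdot\sum|Y_k|$ loses a factor of nearly $\sqrt n$, but it suffices. It gives (a) for all $r_n=o(n^{-1/2})$. In (b) it leaves an error smaller than the fluctuations by a factor of $\sqrt{\log n}$. The resulting inequality (2) replaces the functional limit theorem and uniform estimates of [KS], and the localisation theorem of [OW].

2. **The variance is an area.** Inversion maps a half-plane to a disc. The tail of any real projection of $Y_k$ is therefore the $\mu$-measure of two small discs, which (D) evaluates directly. No covariance matrix has to be computed.

The passage from this tail to the Gaussian limit is a classical calculation for the normal domain of attraction (see [F, Chapter XVII]), and I include it in full. Apart from calculus, the proof of Theorem 1 uses only the weak law of large numbers, Rouché's theorem, Slutsky's lemma and Lévy's continuity theorem.

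Sections 3 and 4 contain the complete proof, under the weaker hypotheses stated above. Section 5 is a complement showing that the assumption $f(\xi_0)\ne0$ in Theorem 2 always holds.

## 3. Proof of Theorem 1

We write $Z_n=O_P(b_n)$ if $Z_n/b_n$ is bounded in probability, and $Z_n=o_P(1)$ if $Z_n\to0$ in probability.

Translate so that $u=0$. Applied to discs centred at $0$, condition (D) gives $\mu\{|z|<s\}\le Cs^2$ for small $s$. After enlarging $C$, this holds for all $s>0$. In particular $\xi_k\ne0$ almost surely. Put
$$Y_k=-\frac1{\xi_k},\qquad M_n=\max_{1\le k\le n}|Y_k|,\qquad A_n=\frac1n\sum_{k=1}^n|Y_k|,$$
$$F_n(z)=\frac1n\sum_{k=1}^n\frac1{z-\xi_k}=\frac1n\sum_{k=1}^n\frac{Y_k}{1+zY_k}.$$

### Step 1. The inequality

We have $\mathbb P(|Y_1|>x)\le C/x^2$. Hence $\mathbb E|Y_1|<\infty$, so $m:=f(0)=\mathbb EY_1$ exists. A union bound gives $\mathbb P(M_n>x\sqrt n)\le C/x^2$. Together with the law of large numbers, this yields
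$$M_n=O_P(\sqrt n),\qquad A_n=O_P(1),\qquad F_n(0)=m+o_P(1). \tag{1}$$
Since $\frac{Y}{1+zY}-Y=-\frac{zY^2}{1+zY}$, we also have
$$|F_n(z)-F_n(0)|\le2|z|\,M_nA_n\qquad\text{whenever }|z|M_n\le\tfrac12. \tag{2}$$

### Step 2. Existence and uniqueness

By (1), $r_nM_n=o_P(1)$. Thus (1) and (2) give
$$\sup_{|z|\le r_n}|F_n(z)-m|=o_P(1). \tag{3}$$
Let $E_n$ be the event that $r_nM_n\le\frac12$ and that $|F_n|\ge|m|/2$ throughout the disc $|z|\le r_n$. Since $m\neq0$, we have $\mathbb P(E_n)\to1$. Take $n$ so large that $nr_n|m|/2>1$, and write
$$P_n'(z)=\bigl(1+nzF_n(z)\bigr)\prod_{k=1}^n(z-\xi_k).$$

On $E_n$, all of $\xi_1,\dots,\xi_n$ have modulus at least $2r_n$. So the product has no zero in the disc, and $F_n$ is holomorphic on a neighbourhood of it. The function $nzF_n(z)$ has exactly one zero in the disc, and its modulus exceeds $1$ on the boundary. By Rouché's theorem, $1+nzF_n(z)$ has exactly one zero in the closed disc. This proves (a).

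### Step 3. Reduction to an i.i.d. sum

On $E_n$ the critical point satisfies $n\zeta_n=-1/F_n(\zeta_n)$, so $|\zeta_n|\le2/(n|m|)$. Apply (2) again, now at $z=\zeta_n$:
$$|F_n(\zeta_n)-F_n(0)|\le\frac{4M_nA_n}{n|m|}=O_P(n^{-1/2}).$$
Using (3), we obtain on $E_n$
$$m^2\Bigl(n\zeta_n+\frac1m\Bigr)=\frac m{F_n(\zeta_n)}\bigl(F_n(\zeta_n)-m\bigr)=\bigl(1+o_P(1)\bigr)\bigl(F_n(0)-m+O_P(n^{-1/2})\bigr).$$
After multiplication by $\sqrt{n/\log n}$, the term $O_P(n^{-1/2})$ becomes $o_P(1)$. By Slutsky's lemma, (b) therefore follows from
$$W_n:=\frac1{\sqrt{n\log n}}\sum_{k=1}^n(Y_k-m)\xrightarrow{d}\mathcal N_{\mathbb C}(0,\pi a). \tag{4}$$

### Step 4. Proof of (4)

Fix $t\in\mathbb C\setminus\{0\}$. For $x>0$ and $z\ne0$,
$$\operatorname{Re}\frac tz>x\iff\operatorname{Re}(t\bar z)>x|z|^2\iff\Bigl|z-\frac t{2x}\Bigr|<\frac{|t|}{2x}.$$
Thus $|\operatorname{Re}(tY_1)|>x$ exactly when $\xi_1$ lies in one of two disjoint open discs of radius $|t|/(2x)$ that touch at $0$. Their total area is $\pi|t|^2/(2x^2)$, so (D) gives
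$$x^2\,\mathbb P\bigl(|\operatorname{Re}(tY_1)|>x\bigr)\to c:=\frac{\pi a|t|^2}2\qquad(x\to\infty).$$
Shifting the variable by a constant does not change this limit. Hence $X=\operatorname{Re}\bigl(t(Y_1-m)\bigr)$ satisfies
$$\mathbb EX=0,\qquad x^2\,\mathbb P(|X|>x)\to c,\qquad B:=\sup_{x>0}x^2\,\mathbb P(|X|>x)<\infty. \tag{5}$$

For real $y$ we have
$$\bigl|e^{iy}-1-iy+\tfrac12\min(y^2,1)\bigr|\le3\min(|y|^3,|y|). \tag{6}$$
This follows from Taylor's formula when $|y|\le1$, and from $|e^{iy}-1|\le|y|$ when $|y|>1$. Integrating the tails in (5), we find as $s\downarrow0$ that
$$\tfrac12\,\mathbb E\min(s^2X^2,1)=s^2\int_0^{1/s}x\,\mathbb P(|X|>x)\,dx=(c+o(1))\,s^2\log\frac1s,$$
$$\mathbb E\min(|sX|^3,|sX|)\le\int_0^13y^2\,\frac{Bs^2}{y^2}\,dy+\int_1^\infty\frac{Bs^2}{y^2}\,dy=4Bs^2 .$$
Put $y=sX$ in (6) and take expectations. This gives
$$\mathbb Ee^{isX}=1-(c+o(1))\,s^2\log\frac1s .$$
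For $s=(n\log n)^{-1/2}$ we have $s^2\log(1/s)\sim1/(2n)$. Therefore
$$\mathbb Ee^{i\operatorname{Re}(tW_n)}=\Bigl(1-\frac{c+o(1)}{2n}\Bigr)^n\longrightarrow e^{-c/2}=e^{-\pi a|t|^2/4}.$$
The limit is the characteristic function of $\mathcal N_{\mathbb C}(0,\pi a)$, including when $a=0$. Lévy's continuity theorem gives (4), and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Condition (D) holds with $a=p(u)$ at every Lebesgue point $u$ of $p$. Indeed, an open disc of radius $r$ whose closure contains $u$ lies in $\{|z-u|<2r\}$ and fills a quarter of its area. By Lebesgue's differentiation theorem, (D) therefore holds at $\mu$-almost every $u$. Under the continuity hypothesis of [KS], this is immediate without the differentiation theorem.

We also have $p(u)>0$ and $f(u)\ne0$ for $\mu$-almost every $u$. Conditionally on $\xi_0=u$, the polynomial $Q_n$ is $P_n$. Integrating Theorem 1(a) against $\mu(du)$ gives part (a), by bounded convergence.

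By (a), the value of $\zeta_n$ on the exceptional event does not affect the limit law, so set $\zeta_n=\xi_0$ there. Let $Z_n$ be the left side of (b), let $N\sim\mathcal N_{\mathbb C}(0,1)$, and let $\varphi$ be bounded and continuous. Theorem 1(b) gives
$$\mathbb E[\varphi(Z_n)\mid\xi_0=u]\to\mathbb E\varphi(N)\qquad\text{for $\mu$-almost every }u.$$
Bounded convergence again gives $\mathbb E\varphi(Z_n)\to\mathbb E\varphi(N)$. ∎

## 5. Complement: the non-vanishing hypothesis always holds

The following fact is known. It follows, for example, from a theorem of Ambrosio, Ponce and Rodiac [APR] on level sets of the gradient of a potential; see [TV] for related questions about Cauchy transforms. Here is a direct proof, using a difference-quotient form of the identity $\bar\partial f=\pi p$.

**Proposition 3.** *If $\mu$ has a Lebesgue density $p$, then $\mu\{f=0\}=0$. Consequently, the conclusions of Theorem 2 hold for every absolutely continuous probability measure on $\mathbb C$.*

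*Proof.* All integrals are with respect to area. The kernel
$$K(z)=\frac1{z+1}+\frac i{z+i}-\frac{1+i}z=\frac{1-i}{z(z+1)(z+i)}$$
is integrable on $\mathbb C$. Averaging over circles gives $\int_{|z|<R}(z+w)^{-1}=\pi\bar w$ for $|w|<R$. Hence $\int K=\pi\bigl(1+i\cdot(-i)\bigr)=2\pi$.

Put $K_\varepsilon(z)=\varepsilon^{-2}K(z/\varepsilon)$. Then $K_\varepsilon/(2\pi)$ is an approximate identity, so $p*K_\varepsilon\to2\pi p$ in $L^1$ as $\varepsilon\downarrow0$. On the other hand, wherever the three values of $f$ exist,
$$(p*K_\varepsilon)(u)=\frac{f(u+\varepsilon)+if(u+i\varepsilon)-(1+i)f(u)}{\varepsilon}.$$

Let $S$ be a bounded measurable subset of $\{f=0\}$, and put $S_\varepsilon=S\cap(S-\varepsilon)\cap(S-i\varepsilon)$. Then $p*K_\varepsilon=0$ on $S_\varepsilon$, so
$$2\pi\,\mu(S_\varepsilon)\le\|p*K_\varepsilon-2\pi p\|_{L^1}\to0 .$$
Translation is continuous in $L^1$, so $\operatorname{area}(S\setminus S_\varepsilon)\to0$. By absolute continuity, $\mu(S\setminus S_\varepsilon)\to0$. Hence $\mu(S)=0$ for every such $S$. ∎
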